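\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\DeclareMathOperator{\Var}{Var}

\title[The size of the set $A/A+A$]{A lower bound with exponent $64/35$ for the size of the set $A/A+A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite set $A$ of at least two real numbers satisfies
$$|A/A+A|\gg \frac{|A|^{64/35}}{\log^{3/35}|A|}.$$
We also obtain $|A/A+A|\gg|A|^2$ when the multiplicative energy of $A$ is at most $|A|^{7/3}$.
\end{abstract}
\maketitle

\section{Introduction}

For a finite set $A\subset\mathbb R$, let $A+A$, $AA$ and $A/A$ be the sets of sums, products and ratios of two elements of $A$. The sum-product phenomenon says that addition and multiplication cannot both produce little growth. Solymosi \cite{solymosi} proved that $\max\{|A+A|,|AA|\}\geq |A|^{4/3-o(1)}$, and this exponent has since been improved slightly. In the other direction, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} recently showed that the exponent $2$ predicted by Erd\H{o}s and Szemer\'edi fails over the reals.

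Our subject is a set which mixes the operations, namely
$$A/A+A:=\{a/b+c: a,b,c\in A,\ b\neq0\}.$$
Balog \cite{balog} showed that $|A/A+A|\gg|A|^{3/2}$ for sets of positive reals. Shkredov \cite{shkredov} raised the exponent to $\frac32+\frac1{82}-o(1)$, and Roche-Newton \cite{RN} then proved the following.

\begin{theorem}[Roche-Newton]
Every finite set $A$ of at least two positive reals satisfies
$$|A/A+A|\gg \frac{|A|^{\frac32+\frac1{26}}}{\log^{5/6}|A|}.$$
\end{theorem}

Here $\frac32+\frac1{26}=1.538\ldots$. The best bound known to us is the recent one of Zhi \cite[Theorem 1.6]{zhi}, which has exponent $\frac{74}{47}=1.574\ldots$, up to logarithmic factors. Our main result has exponent $\frac{64}{35}=1.828\ldots$.

\begin{theorem}\label{thm:main}
Every finite set $A\subset\mathbb R$ with $|A|\geq2$ satisfies
$$|A/A+A|\gg \frac{|A|^{64/35}}{\log^{3/35}|A|}.$$
\end{theorem}

A geometric progression has $|A/A+A|\leq2|A|^2$, so the best exponent one could hope for is $2$. We have not been able to reach it for all sets. We do reach it when $A$ has either little or very much multiplicative structure. Let $E^\times(A)$ be the number of solutions to $ab=cd$ in $A$.

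\begin{theorem}\label{thm:ends}
Every finite non-empty set $A\subset\mathbb R\setminus\{0\}$ satisfies
$$|A/A+A|\gg\min\left\{|A|^2,\frac{|A|^{23/8}}{E^\times(A)^{3/8}}\right\}
\qquad\text{and}\qquad |A/A+A|\gg\frac{|A|^3}{|A/A|}.$$
In particular, $|A/A+A|\gg|A|^2$ whenever $E^\times(A)\leq|A|^{7/3}$.
\end{theorem}

For the companion set $AA+A$ the exponent $2$ is known to be false: Roche-Newton, Schildkraut and Warren \cite{RSW} constructed arbitrarily large real sets with $|AA+A|\leq|A|^{2-c}$.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
Write $N=|A|$ and $W=A/A+A$, and suppose that $|W|=N^{2-\varepsilon}$. To a triple $(a,b,c)\in A^3$ we attach the numbers
\begin{equation}\label{eq:wur}
w=\frac ab+c,\qquad u=\frac a{bc},\qquad \rho=\frac bc .
\end{equation}
If $A=\{1,\dots,N\}$, then $a+bc$ is, apart from small factors, the numerator of both $w$ and $1+u$. Together with $b$ and $c$, it determines $a$. The main step, Proposition \ref{prop:key}, provides a substitute for this common numerator when $A$ is arbitrary.

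Interchanging $b$ and $c$ fixes $u$ and replaces $w$ by $\rho w$. So the two elements $w$ and $\rho w$ of $W$ have the same ``numerator'', and as a result the pair $(w,\rho)$ takes only about $|W|^2/N$ values. The $N^2$ points $(b,a/b)$ have about $N^3$ incidences with the lines $x/\rho+y=w$. The Szemer\'edi--Trotter Theorem therefore gives $|W|\gg N^{7/4}$ already.

To go further, let $r$ and $s$ be the typical numbers of representations of $b/c$ as a ratio and of $bc$ as a product. We apply Szemer\'edi--Trotter to \emph{neighbouring} triples with the same $(w,\rho)$, in the spirit of the proximity method of Solymosi and Zahl \cite{SZ}. Ignoring constants and logarithms, this gives $r^2s\geq N^{1+8\varepsilon}$. On the other hand, Proposition \ref{prop:key} and the sums-differences argument of Katz and Tao \cite{KT} give $r\leq N^{1-\varepsilon}$ and $r^2s^3\leq N^{5-7\varepsilon}$. These three inequalities force $\varepsilon\leq6/35$.

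To prove Proposition \ref{prop:key}, we move $A$ into a number field of uncontrolled degree, and combine the product formula with a positivity argument at all places. This strategy is taken from OpenAI's proof of the weak pinned distance theorem \cite{OAI}. Positivity of the same kind underlies the equidistribution theorem of Favre and Rivera-Letelier \cite{FRL}, and the recovery of local information from a sum appears, for a fixed number field, in \cite{ZZW}. Our ``numerator'' records the places at which $u$ is unusually close to $-1$. We show that it can be read off approximately from $w$. We also show that it is heavier than the corresponding part of a typical difference $a-a'$. The argument of the Plotkin bound for codes then shows that, given $b$ and $c$, it leaves only $O(1)$ choices for $a$.

\section{Notation and preliminary results}

The symbols $\ll$, $\gg$ and $O(\cdot)$ hide absolute constants, unless a subscript indicates a dependence. We write $x^+=\max\{x,0\}$, $x^-=(-x)^+$ and $\log^+x=(\log x)^+$. The numbers of pairs $(b,c)\in A^2$ with $b/c=x$ and with $bc=x$ are denoted by $r_{A/A}(x)$ and $r_{AA}(x)$. All random variables take finitely many values.

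We use the Szemer\'edi--Trotter Theorem \cite{ST} in the following form. It follows from the usual one by splitting $\mathcal L$ into $m$ sets of distinct lines and applying H\"older's inequality.

\begin{theorem}\label{thm:ST}
Let $P\subset\mathbb R^2$ be finite, and let $\mathcal L$ be a finite multiset of lines with multiplicities at most $m$. The number of incidences, counted with multiplicity, is
$$O\big(m^{1/3}(|P||\mathcal L|)^{2/3}+m|P|+|\mathcal L|\big).$$
\end{theorem}

Shannon entropy is denoted by $\HH$. A \emph{copy of $X$ over $f(X)$} is obtained by sampling afresh from the law of $X$ conditioned on the value of $f(X)$. The next lemma is an entropy form of an inequality of Katz and Tao \cite{KT}; see also \cite{ruzsa}. We reproduce their argument.

\begin{lemma}\label{lem:KT}
Let $Y,Z$ be random variables in an abelian group, not necessarily independent. Then
$$\HH(Y,Z\mid Y-Z)\geq6\HH(Y,Z)-4\HH(Y)-4\HH(Z)-3\HH(Y+Z).$$
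\end{lemma}

\begin{proof}
Let $U=(Y,Z,Z')$, where $(Y,Z')$ is a copy of $(Y,Z)$ over $Y$. Then $\HH(U)=2\HH(Y,Z)-\HH(Y)$. Put $U_0=U$, and for $i=1,2,3$ let $U_i=(y_i,z_i,z_i')$ be a copy of $U_{i-1}$ over $f_i(U_{i-1})$, where
$$f_1=(y+z,y+z'),\qquad f_2=(z,z'),\qquad f_3=(y+z,z').$$
By the chain rule, $\HH(U_0,\dots,U_3)\geq4\HH(U)-3\HH(Y+Z)-3\HH(Z)$. The triple $(U_0,y_2,z_3)$ determines $y_3-z_3'=y_2-z_3+z_0-z_0'$. Together with $(y_3,z_3')$, it determines $U_3$, $U_2$ and $U_1$ in turn. Hence
$$\HH(U_0,\dots,U_3)\leq\HH(U)+\HH(Y)+\HH(Z)+\HH(Y,Z\mid Y-Z),$$
and the lemma follows.
\end{proof}

Let $K$ be a number field. For a place $v$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\mathbb Q$. \emph{Every sum $\sum_v$ is taken with the weights $[K_v:\mathbb Q_v]/[K:\mathbb Q]$.} The infinite places then have total weight $1$, and the product formula reads $\sum_v\log|z|_v=0$ for $z\in K^\times$. The height of $z$ is
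$$h(z)=\sum_v\log^+|z|_v=\tfrac12\sum_v\big|\log|z|_v\big|.$$
It satisfies $h(xy^{\pm1})\leq h(x)+h(y)$ and $h(x\pm y)\leq h(x)+h(y)+\log2$. We need one result on points of small height, due to Beukers and Zagier \cite{BZ}; see also \cite{BS}.

\begin{theorem}\label{thm:BZ}
There is an absolute constant $\mu_0>0$ with the following property. For any non-zero algebraic numbers $p,q$, the equation $px+qy=1$ has at most two solutions in non-zero algebraic numbers with $h(x),h(y)\leq\mu_0$.
\end{theorem}

A function $\Psi$ on an abelian group, written multiplicatively, has \emph{negative type} if $\Psi(x/y)=\|\xi(x)-\xi(y)\|^2$ for some map $\xi$ into a real Hilbert space. This class is closed under sums, integrals and composition with homomorphisms. It contains $1-\phi$ for every real positive definite $\phi$ with $\phi(1)=1$. It also contains the function $|t|$ on $(\mathbb R,+)$, and therefore $h$ on $K^\times$.

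For a random group element $x$ with an independent copy $x'$, put $V_\Psi(x)=\E\Psi(x/x')$. If $\Psi$ has negative type, this is twice the variance of $\xi(x)$. For independent $x$ and $y$ we then have
\begin{equation}\label{eq:neg}
\E\Psi(x/y)\geq\tfrac12\big(V_\Psi(x)+V_\Psi(y)\big),\qquad V_\Psi(xy)\geq V_\Psi(x).
\end{equation}
The first inequality follows by expanding the square, and the second because conditioning on $y$ cannot increase the average variance. For the height there is a definite gain.

\begin{lemma}\label{lem:gain}
If $x,y\in K^\times$ are independent and identically distributed, then $V_h(xy)\geq\frac{19}{18}V_h(x)$.
\end{lemma}

\begin{proof}
We work at one place $v$. Let $\phi(t)=|\E e^{it\log|x|_v}|^2$. Since $|s|=\frac2\pi\int_0^\infty(1-\cos st)t^{-2}dt$, it suffices to prove that
$$\int_0^\infty\phi(1-\phi)\frac{dt}{t^2}\geq\frac1{18}\int_0^\infty(1-\phi)\frac{dt}{t^2}.$$
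This is clear if $\phi>1/2$ everywhere. Otherwise let $t_0>0$ be minimal with $\phi(t_0)=1/2$. The function $\sqrt{1-\phi}$ is subadditive, so $\frac12\leq2(1-\phi(t))+2(1-\phi(t_0-t))$. Integrating gives $\int_0^{t_0}(1-\phi)\,dt\geq t_0/8$, whence
$$\int_0^{t_0}(1-\phi)\frac{dt}{t^2}\geq\frac1{8t_0}\geq\frac18\int_{t_0}^\infty(1-\phi)\frac{dt}{t^2}.$$
As $\phi\geq1/2$ on $[0,t_0]$, the claim follows.
\end{proof}

\section{Proof of the main theorem}

We may assume that $0\notin A$. Put $N=|A|$ and $W=A/A+A$, and regard $w,u,\rho$ from \eqref{eq:wur} as functions of $X=(a,b,c)\in A^3$. Note that $w=c(1+u)$. A set $S\subset A^3$ is \emph{symmetric} if it is invariant under permutations of the coordinates. We make $S$ into a graph by joining two triples if they have the same value of $u$ or the same value of $w$.

\begin{prop}\label{prop:key}
There is an absolute constant $c_0>0$ such that the following holds. Let $A\subset\mathbb C\setminus\{0\}$ be finite and non-empty, with $|W|\leq c_0N^2$. Then there is a symmetric set $S\subset A^3$ with $|S|\gg N^3$, on which $w\neq0$, such that for every $X_0\in S$ and $(b,c)\in A^2$,
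$$|\{a:(a,b,c)\in S\text{ is within distance $3$ of }X_0\}|\ll1.$$
\end{prop}

The proof is given in Section \ref{sec:key}. Theorems \ref{thm:main} and \ref{thm:ends} both hold when $|W|\gg N^2$, so we assume that $|W|\leq c_0N^2$ and fix such a set $S$.

\subsection{The pair $(w,\rho)$ takes few values}

\begin{lemma}\label{lem:pairs}
There is a set $S_1\subset S$ with $|S\setminus S_1|\leq|S|/100$ on which $(w,\rho)$ takes $O(|W|^2/N)$ values.
\end{lemma}

\begin{proof}
Call an element of $W$ \emph{popular} if it is the value of $w$ on at least $|S|/(100|W|)$ triples of $S$. For $X=(a,b,c)$ write $\bar X=(a,c,b)$, so that $u(\bar X)=u(X)$ and $w(\bar X)=\rho(X)w(X)$. Let $S_1$ consist of those $X\in S$ for which $w(\bar X)$ is popular. By symmetry, $|S\setminus S_1|\leq|S|/100$.

Fix $X_0\in S_1$, and consider any $X\in S_1$ with $w(X)=w(X_0)$. Every $X'\in S$ with $w(X')=w(\bar X)$ is within distance $3$ of $X_0$, by way of $X$ and $\bar X$. There are only $O(N^2)$ triples within this distance, and each popular value accounts for $\gg N^3/|W|$ of them. So for each value of $w$ there are $O(|W|/N)$ possible values of $\rho w$.
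\end{proof}

This lemma holds for complex sets. With the complex Szemer\'edi--Trotter Theorem \cite{toth,zahl}, the points and lines described in the sketch therefore give $|A/A+A|\gg|A|^{7/4}$ for all finite $A\subset\mathbb C$ with $|A|\ge 2$. For the rest of this section $A$ is real.

\subsection{A lower bound for the multiplicities}
Call the level sets of $(w,\rho)$ in $S_1$ \emph{fibres}. By Lemma \ref{lem:pairs}, we can choose
\begin{equation}\label{eq:F}
F=c_1N^4/|W|^2,
\end{equation}
with $c_1>0$ absolute, so that the fibres with fewer than $F$ elements contain at most $|S|/100$ triples in total. We may assume that $F\geq1000$, since otherwise $|W|\gg N^2$.

On a fibre we have $c=b/\rho$ and $a=b(w-b/\rho)$. Moreover $b$ lies in $A_\rho:=A\cap\rho A$, a set of size $r_{A/A}(\rho)$. In particular, fibres have at most $N$ elements, so $F\leq N$.

List the elements of a fibre of size $k\geq F$ as $(a_i,b_i,c_i)$, with $b_1<\dots<b_k$. Call the $i$th triple \emph{short} if $i<k$ and
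\begin{itemize}
\item the interval $(b_i,b_{i+1}]$ contains at most $1000|A_\rho|/F$ elements of $A_\rho$;
\item at most $1000N/F$ elements of $A$ lie strictly between $a_i$ and $a_{i+1}$.
\end{itemize}
The intervals in the first condition are disjoint. Those in the second cover each point at most twice, because $a$ is a quadratic function of $b$. So at most $1+3F/1000\leq k/100$ triples of the fibre are not short. The set $S_2\subset S_1$ of short triples thus satisfies $|S\setminus S_2|\leq3|S|/100$.

\begin{lemma}\label{lem:inc}
Let $\Gamma\subset A^2$, and suppose that $r_{A/A}(b/c)\leq R_1$ and $r_{AA}(bc)\leq R_2$ for all $(b,c)\in\Gamma$. Then
$$|\{(a,b,c)\in S_2:(b,c)\in\Gamma\}|\ll N^{4/3}|\Gamma|^{2/3}\left(\frac{R_1^2R_2}{F^4}\right)^{1/3}+\frac{N^3}F.$$
\end{lemma}

\begin{proof}
We may assume that $R_1,R_2\leq N$. Let $P$ be the set of $(a,a')\in A^2$ with at most $1000N/F$ elements of $A$ strictly between $a$ and $a'$. Then $|P|\ll N^2/F$.

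Take $(b,c)\in\Gamma$ and put $\rho=b/c$. For each $b'\in A_\rho$ with $b'>b$ and $|A_\rho\cap(b,b']|\leq1000|A_\rho|/F$, put $t=b'/b$ and form the line
$$y=tx+t(1-t)bc.$$
This defines a multiset $\mathcal L$ with $|\mathcal L|\ll|\Gamma|R_1/F$. Since $t\neq0,1$, a line determines $t$ and $bc$, so its multiplicity is at most $R_2$.

Let $(a,b,c)$ be short, with $(b,c)\in\Gamma$. The next triple in its fibre has the form $(a',tb,tc)$, and
$$a'=tb\left(\frac ab+c-tc\right)=ta+t(1-t)bc.$$
So $(a,a')\in P$ lies on the member of $\mathcal L$ indexed by $(b,c,tb)$. Distinct short triples give distinct incidences, and Theorem \ref{thm:ST} completes the proof.
\end{proof}

\subsection{An upper bound for the multiplicities}
Put $n=\log N$, and define $\Delta$ by $\log|W|=2n-\Delta$.

\begin{lemma}\label{lem:ent}
Let $S'\subset S_1$ be symmetric, with $|S'|\geq|S|/2$. For $X=(a,b,c)$ uniform on $S'$, put
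$$\beta=\E\log r_{A/A}(b/c),\qquad\alpha=\E\log r_{AA}(bc).$$
Then $\beta\leq n-\Delta+O(1)$ and $2\beta+3\alpha\leq5n-7\Delta+O(1)$.
\end{lemma}

\begin{proof}
We have $\HH(X)=3n-O(1)$. For a function $f$ on $A^3$, let $\nu$ and $\nu'$ be the sizes of the level sets of $f$ through $X$ in $A^3$ and in $S'$. Then $\HH(X\mid f)=\E\log\nu'$. By Jensen's inequality,
$$0\leq\E\log(\nu/\nu')\leq\log(N^3/|S'|)=O(1).$$
For $f=(u,c)$, $(u,b)$ and $(u,a)$, the number $\nu$ equals $r_{A/A}(a/b)$, $r_{A/A}(a/c)$ and $r_{AA}(bc)$ respectively. Since $S'$ is symmetric, it follows that
\begin{equation}\label{eq:ab}
\HH(X\mid u,c)=\HH(X\mid u,b)=\beta+O(1),\qquad\HH(X\mid u,a)=\alpha+O(1).
\end{equation}

Write $\gamma=\HH(X\mid u)$, and let $X_1$ be a copy of $X$ over $u$. Given $w=w(X)$, the triple $X_1$ is within distance $2$ of a fixed triple of $S$, so it has $O(N^2)$ possible values. Hence
$$\HH(u\mid w)+\gamma=\HH(X_1\mid w)\leq2n+O(1).$$
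Given $u$, the values of $w$ and $c$ determine each other. So
$$n+\Delta-O(1)\leq\HH(X\mid w)=\HH(u\mid w)+\HH(X\mid u,c).$$
Combining these inequalities with \eqref{eq:ab}, we get
\begin{equation}\label{eq:gamma}
\gamma\leq n-\Delta+\beta+O(1).
\end{equation}
On the other hand,
$$\gamma=\HH(X\mid u,b)+\HH(b\mid u)\geq\HH(X\mid u,b)+\HH(b\mid u,c)=2\beta-O(1).$$
This proves the first claim.

Next let $X_2$ be a copy of $X$ over $(u,\rho)$. Given $(w,\rho)$, the triple $X_2$ is again within distance $2$ of a fixed triple, and its last two coordinates have ratio $\rho$. So it has $O(r_{A/A}(\rho))$ possible values, and
$$\HH(u\mid w,\rho)+\HH(X\mid u,\rho)=\HH(X_2\mid w,\rho)\leq\beta+O(1).$$
Since $(u,w,\rho)$ determines $X$, Lemma \ref{lem:pairs} gives
$$\HH(u\mid w,\rho)=\HH(X)-\HH(w,\rho)\geq2\Delta-O(1).$$
Finally, apply Lemma \ref{lem:KT} to $(b,c)$ in the group $\mathbb R^\times$, conditionally on $u$. Given $u$, the pair $(b,c)$ determines $X$, and $bc$ and $a$ determine each other. By \eqref{eq:ab},
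$$\HH(X\mid u,\rho)\geq6\gamma-8(\gamma-\beta)-3(\gamma-\alpha)-O(1).$$
The last three displays give $2\Delta+7\beta+3\alpha\leq5\gamma+O(1)$. The second claim now follows from \eqref{eq:gamma}.
\end{proof}

\subsection{Comparing the bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $N$ is large. We may also assume that $F\geq N^{1/3}$, since otherwise $|W|\gg N^{11/6}$, which is stronger than the theorem.

Put $Q=c_2NF^4/\log N$, with $c_2>0$ a small absolute constant. Split the pairs $(b,c)$ with $r_{A/A}(b/c)^2r_{AA}(bc)\leq Q$ into $O(\log N)$ classes $\Gamma_j$, on which $2^j\leq r_{A/A}(b/c)<2^{j+1}$. Apply Lemma \ref{lem:inc} to $\Gamma_j$, with $R_1=2^{j+1}$ and $R_2=Q/4^j$. By H\"older's inequality, $\sum_j|\Gamma_j|^{2/3}\ll N^{4/3}\log^{1/3}N$. So the number of triples of $S_2$ which use these pairs is
$$O\big(c_2^{1/3}N^3+N^3\log N/F\big),$$
and this is at most $|S|/100$. Delete these triples from $S_2$, and let $S'$ be the set of triples all six of whose permutations remain. Then $S'$ is symmetric, and $|S'|\geq(1-\frac{24}{100})|S|$.

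Let $\alpha$ and $\beta$ be as in Lemma \ref{lem:ent}. By construction and \eqref{eq:F},
$$2\beta+\alpha\geq\log Q=n+8\Delta-\log n-O(1).$$
On the other hand, that lemma gives
$$3(2\beta+\alpha)=4\beta+(2\beta+3\alpha)\leq9n-11\Delta+O(1).$$
Therefore $35\Delta\leq6n+3\log n+O(1)$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Both $r_{A/A}(b/c)$ and $r_{AA}(bc)$ have mean $E^\times(A)/N^2$ over $(b,c)\in A^2$. By Markov's inequality, both are $O(E^\times(A)/N^2)$ for at least half of the triples in $S_2$. Lemma \ref{lem:inc} then gives
$$N^3\ll N^{2/3}E^\times(A)F^{-4/3}+N^3/F.$$
So either $F\ll1$ or $F\ll E^\times(A)^{3/4}N^{-7/4}$. By \eqref{eq:F}, this is the first bound.

For the second, apply Lemma \ref{lem:ent} to the set $S'$ of triples all of whose permutations lie in $S_1$. We have
$$\E\frac1{r_{A/A}(b/c)}\leq\frac{N|A/A|}{|S'|},$$
so $\beta\geq2n-\log|A/A|-O(1)$ by Jensen's inequality. Combining this with $\beta\leq n-\Delta+O(1)$ gives $|W|\gg N^3/|A/A|$.
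\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

We use a small absolute constant $\eta>0$, which is fixed at the end. The constant $c_0$ is chosen afterwards, small in terms of $\eta$. Since $|W|\geq N$, we have $N\geq1/c_0$, so $N$ is large in terms of $\eta$. For a set $B$ we write $V_\Psi(B)$ for $V_\Psi(b)$, where $b$ is uniform on $B$.

\subsection{A lower bound for heights}
Let $Z$ be the finite set consisting of $0$, $-1$, the elements of $A$ and $W$, and all values of $u$. Consider the $\mathbb Q$-algebra generated by $Z$ and the reciprocals of all differences of distinct elements of $Z$. By the Nullstellensatz, its quotient by a maximal ideal is a number field $K$. The quotient map is injective on $Z$ and respects the functions $u$ and $w$. As the proposition concerns only equalities between elements of $Z$, we may assume that $A\subset K^\times$. Put
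$$h_0=1+\max_{a\in A}h(a).$$

\begin{lemma}\label{lem:spread}
There is an absolute constant $c_3>0$ such that $V_h(B)\geq c_3h_0$ for every $B\subset A$ with $|B|^2\geq100|W|$.
\end{lemma}

\begin{proof}
Write $\mu=V_h(B)$. By averaging and Markov's inequality, there is $\lambda\in B$ such that $B'=\{b\in B:h(b/\lambda)\leq2\mu\}$ has at least $|B|/2$ elements. Fix $a\in A$. At least $|B'|^2-|B'|>2|W|$ pairs $(b,c)\in B'\times B'$ have $a/b+c\neq0$. So some $w\neq0$ has three such representations $a/b_i+c_i$. The numbers $x_i=\lambda/b_i$ and $y_i=c_i/\lambda$ have height at most $2\mu$, and they satisfy
$$(a/\lambda)x_i+\lambda y_i=w.$$
By Theorem \ref{thm:BZ}, $\mu\gg1$. Also $a/\lambda^2=(y_2-y_1)/(x_1-x_2)$, so $h(a/\lambda^2)\leq8\mu+2\log2$. This holds for every $a\in A$, including $a=\lambda$. Hence $h_0\leq24\mu+6\ll\mu$.
\end{proof}

\subsection{Cutting off small distances}
For $x,y\in K^\times$ put
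$$d_v(x,y)=\frac{|x-y|_v}{\max\{|x|_v,|y|_v\}}.$$
This is unchanged when $x$ and $y$ are multiplied by the same element. Let $\Lambda_v=1$ for finite $v$ and $\Lambda_v=4$ for infinite $v$. Then $d_v\leq\Lambda_v$, and
\begin{equation}\label{eq:tri}
d_v(x,z)\leq\Lambda_v\max\{d_v(x,y),d_v(y,z)\}.
\end{equation}
Indeed, \eqref{eq:tri} is trivial unless the maximum is less than $1$ (for finite $v$) or $1/2$ (for infinite $v$). In the first case $|x|_v=|y|_v=|z|_v$, and in the second $|y|_v\leq2\min\{|x|_v,|z|_v\}$. The product formula gives
\begin{equation}\label{eq:pf}
\sum_v\log d_v(x,y)=-h(x/y)\qquad(x\neq y).
\end{equation}

A \emph{cutoff} is a family $\delta=(\delta_v)$ of numbers in $(0,1]$, with $\delta_v=1$ for all but finitely many $v$, and $\delta_v\leq1/2$ for infinite $v$. Given a cutoff, define for $z\in K^\times$
$$D_v(z)=\begin{cases}\max\{d_v(z,1),\delta_v\}&\text{if $v$ is finite},\\
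|e^{\delta_v/2}-e^{-\delta_v/2}z^*|&\text{if $v$ is infinite}.\end{cases}$$
Here $z^*\in\mathbb C$ is the image at $v$ of $z$ or of $z^{-1}$, whichever has modulus at most $1$, so that $d_v(z,1)=|1-z^*|$. In both cases $D_v(z)$ is non-decreasing in $\delta_v$, and
\begin{equation}\label{eq:D}
\max\{d_v(z,1),\delta_v\}\leq D_v(z)\leq d_v(z,1)+2\delta_v.
\end{equation}
We also define
$$\Psi(z)=h(z)+\sum_v\log\frac{D_v(z)}{D_v(1)},\qquad L=-\sum_v\log D_v(1),\qquad\tau(z)=\sum_v\log\frac{D_v(z)}{d_v(z,1)},$$
the last only for $z\neq1$. Then $0\leq L\leq\sum_v\log(1/\delta_v)$ and $\Psi(1)=0$. By \eqref{eq:pf},
\begin{equation}\label{eq:Psi}
\Psi(z)=L+\tau(z),\qquad0\leq\tau(z)\leq h(z)+\log3\qquad(z\neq1).
\end{equation}

Both $\Psi-h$ and $\Psi$ have negative type. To see this, note that $\log(D_v(z)/D_v(1))$ equals
$$\int_{\delta_v}^1\mathbf1_{d_v(z,1)>r}\,\frac{dr}r\qquad\text{or}\qquad\sum_{k\geq1}\frac{e^{-k\delta_v}}k\big(1-e^{-k|s|}\cos k\vartheta\big),$$
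according as $v$ is finite or infinite, where $e^{s+i\vartheta}$ is the image of $z$. For finite $v$ and $r<1$, the set $\{z:d_v(z,1)\leq r\}$ is a subgroup, so its indicator is positive definite. The function $e^{-k|s|}\cos k\vartheta$ is positive definite too.

Put $\sigma_v=\delta_v$ for finite $v$ and $\sigma_v=\delta_v/\eta$ for infinite $v$. We say that the cutoff is \emph{fine} for $B\subset A$ if
\begin{equation}\label{eq:fine}
|\{b\in B:d_v(b,y)<\sigma_v\}|\leq\eta|B|\qquad\text{for all $v$ and all }y\in K^\times.
\end{equation}
This property is preserved when the $\delta_v$ are decreased.

\begin{lemma}\label{lem:fine}
Every $B\subset A$ with $|B|\geq2/\eta$ has a fine cutoff with $\sum_v\log(1/\delta_v)\leq5\eta^{-2}h_0$.
\end{lemma}

\begin{proof}
Let $\sigma_v$ be the largest number in $(0,1]$ for which \eqref{eq:fine} holds at $v$. If $\sigma_v<\sigma\leq1$, then \eqref{eq:tri} gives at least $\eta^2|B|^2/2$ ordered pairs of distinct $b,b'\in B$ with $d_v(b,b')\leq\Lambda_v\sigma$. Hence
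$$\frac{\eta^2}2\log\frac1{\sigma_v}\leq\frac1{|B|^2}\sum_{b\neq b'}\log\frac{\Lambda_v}{d_v(b,b')},$$
since every term on the right is non-negative. The right side vanishes for all but finitely many $v$. By \eqref{eq:pf}, its sum over $v$ is at most $2(h_0-1)+\log4\leq2h_0$. So $\sum_v\log(1/\delta_v)\leq4\eta^{-2}h_0+\log(1/\eta)$.
\end{proof}

\subsection{Passing to a regular subset}

\begin{lemma}\label{lem:reg}
There are a set $B\subset A$ with $|B|\gg_\eta N$, a cutoff which is fine for $B$, and a function $g:B\to[0,\infty)$ with the following properties. Here $V=V_\Psi(B)$, and $a$ is uniform on $B$.
\begin{enumerate}
\item[(i)] $V\ll_\eta h_0$ and $\E|g(a)-V|\ll\eta h_0$.
\item[(ii)] For every non-empty $B'\subset B$, the number $V_\Psi(B')$ is at most the mean of $g$ on $B'$.
\item[(iii)] $\Var\Psi(a/y)\ll\eta h_0^2$ for every $y\in K^\times$ with $h(y)\leq2h_0$.
\end{enumerate}
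\end{lemma}

\begin{proof}
Put $M_j=10j\eta^{-2}$ and $\epsilon_j=\eta/M_j$, and start with $B_1=A$. At stage $j$ we use the pointwise minimum of the cutoffs which Lemma \ref{lem:fine} provides for $B_1,\dots,B_j$. It is fine for $B_j$. By \eqref{eq:Psi}, it satisfies $L\leq M_jh_0$, and $\Psi(z)\leq M_jh_0$ whenever $h(z)\leq3h_0$. If there is a subset $B_{j+1}\subset B_j$ with
$$|B_{j+1}|\geq\epsilon_j^3|B_j|,\qquad V_\Psi(B_{j+1})\leq V_\Psi(B_j)-\epsilon_jh_0,$$
we continue with it. Otherwise we stop.

To bound the number of stages, consider the quantity
$$V_\Psi(B_j)-L=\frac1{|B_j|^2}\sum_{b\neq b'\in B_j}\tau(b/b')-\frac L{|B_j|}.$$
It does not increase when the cutoff is decreased, so it drops by at least $\epsilon_jh_0$ from stage $j$ to stage $j+1$. It lies in $[-h_0,2h_0]$ as long as $|B_j|\geq M_j$. Since $\sum_j\epsilon_j$ diverges and $N$ is large in terms of $\eta$, we stop at some stage $j=O_\eta(1)$. Write $B=B_j$, $M=M_j$ and $\epsilon=\epsilon_j$. Then $V\leq Mh_0$, and
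\begin{equation}\label{eq:stop}
V_\Psi(B')>V-\epsilon h_0\qquad\text{whenever }B'\subset B\text{ and }|B'|\geq\epsilon^3|B|.
\end{equation}

Write $\Psi(x/y)=\|\xi(x)-\xi(y)\|^2$, where $\xi$ is translated to have mean zero on $B$. Put $g(a)=2\|\xi(a)\|^2$. Then $\E g=V$, and (ii) holds because a variance is at most the second moment. We have $g(a)=2\E_{b\in B}\Psi(a/b)-V$, so \eqref{eq:Psi} shows that $|g-V|\leq4h_0$. By (ii) and \eqref{eq:stop}, the set where $g\leq V-\eta h_0$ has density less than $\eta$ in $B$. Hence
$$\E|g-V|=2\E(V-g)^+\leq10\eta h_0,$$
which proves (i). It also follows that $\Var g\ll\eta h_0^2$.

We claim that $\E\langle\xi(a),e\rangle^2\leq\epsilon h_0$ for every unit vector $e$. Suppose instead that this expectation is $s^2>\epsilon h_0$. The numbers $\langle\xi(a),e\rangle$ lie in an interval of length $\sqrt{Mh_0}$. Cut it into $m\leq2\sqrt{M/\epsilon}$ intervals of length at most $s$, and partition $B$ accordingly. On each part, the variance in the direction $e$ is at most $s^2/4$. So the mean of $V_\Psi$ over the parts, weighted by size, is at most
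$$V-\tfrac32s^2<V-\tfrac32\epsilon h_0.$$
However, the parts of density less than $\epsilon^3$ have total density at most $m\epsilon^3$. By \eqref{eq:stop}, the same mean is therefore at least
$$V-\epsilon h_0-m\epsilon^3Mh_0\geq V-(1+2\eta^{3/2})\epsilon h_0.$$
This is a contradiction for small $\eta$, and the claim follows.

Finally, let $h(y)\leq2h_0$. Then $\|\xi(y)\|^2\leq\E\Psi(a/y)\leq Mh_0$, and
$$\Psi(a/y)=\tfrac12g(a)-2\langle\xi(a),\xi(y)\rangle+\|\xi(y)\|^2.$$
By the claim, the middle term has variance at most $4\epsilon Mh_0^2=4\eta h_0^2$. This proves (iii).
\end{proof}

We fix $B$ and the cutoff from Lemma \ref{lem:reg}, and from now on $(a,b,c)$ is uniform on $B^3$. As $c_0$ is small in terms of $\eta$, Lemma \ref{lem:spread} applies to $B$. Apply Lemma \ref{lem:gain} to $h$, and the second inequality in \eqref{eq:neg} to $\Psi-h$. This gives $V_\Psi(bc)\geq V+c_3h_0/18$. Since $-u=a/(-bc)$, the first inequality in \eqref{eq:neg} yields
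\begin{equation}\label{eq:margin}
\E\Psi(-u)\geq V+\frac{c_3}{36}h_0.
\end{equation}

We have $\Psi(z)=\Psi(1/z)$. So, as a function of any one variable $x\in\{a,b,c\}$, the quantity $\Psi(-u)$ has the form $\Psi(x/y)$ with $h(y)\leq2h_0$. By the Efron--Stein inequality, the variance of a function of independent variables is at most the sum of its expected variances in the separate variables. Thus (iii) gives
\begin{equation}\label{eq:var}
\Var\Psi(-u)\ll\eta h_0^2.
\end{equation}

\subsection{The numerator}
For $u\neq-1$, define the finitely supported vector $T(u)=(T_v(u))_v$ by
$$T_v(u)=\log^+\frac{\delta_v}{\Lambda_vd_v(u,-1)}.$$
We measure such vectors in the norm $\|T\|_1=\sum_v|T_v|$. If $u$ and $u'$ are distinct and different from $-1$, then \eqref{eq:tri} and \eqref{eq:D} give
\begin{equation}\label{eq:overlap}
\tau(u/u')\geq\sum_v\min\{T_v(u),T_v(u')\}\geq\|T(u)\|_1-\|T(u)-T(u')\|_1.
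\end{equation}

The event $u=-1$, which is the event $w=0$, has probability at most $1/|B|$. Quantities involving $T$, $\hat T$ or $\tau$ are taken to be zero on this event. Observe that
\begin{equation}\label{eq:dw}
d_v(u,-1)=d_v(a,-bc)=d_v(c,-a/b)=\frac{|w|_v}{\max\{|a/b|_v,|c|_v\}}.
\end{equation}
By \eqref{eq:fine}, the event $d_v(u,-1)<\sigma_v$ has probability at most $\eta$ conditionally on $(b,c)$, and also conditionally on $(a,b)$. It contains the event $T_v(u)>0$.

We first compare $\|T(u)\|_1$ with $\tau(-u)$. Their terms agree at the finite places. At an infinite place, \eqref{eq:D} shows that the term of $\tau(-u)$ exceeds $T_v(u)$ by an amount in $[0,\log9]$. This amount is at most $2\eta$ when $d_v(u,-1)\geq\sigma_v$. Therefore
\begin{equation}\label{eq:tauT}
\E\big|\tau(-u)-\|T(u)\|_1\big|\leq5\eta.
\end{equation}

Next we show that $w$ nearly determines $T(u)$.

\begin{lemma}\label{lem:decode}
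There is a vector $\hat T(w)$, depending only on $w$, such that
$$\E\|T(u)-\hat T(w)\|_1\ll\sqrt\eta\,h_0.$$
\end{lemma}

\begin{proof}
Fix $v$. The variables $Y_1=\log|a/b|_v$ and $Y_2=\log|c|_v$ are independent. Put $Y=\max\{Y_1,Y_2\}$ and $G_v=\E|Y_1|+\E|Y_2|$. Let $q_i$ be the least number with $\Prob(Y_i\leq q_i)\geq\sqrt\eta$, and let $q=\max\{q_1,q_2\}$. Markov's inequality gives $q^+\leq2G_v$ and $q^-\leq G_v/\sqrt\eta$.

By \eqref{eq:dw}, $T_v(u)=(Y+\log(\delta_v/\Lambda_v)-\log|w|_v)^+$. We define
$$\hat T_v(w)=(q+\log(\delta_v/\Lambda_v)-\log|w|_v)^+.$$
Then
$$|T_v(u)-\hat T_v(w)|\leq(q-Y)^++\mathbf1_{T_v(u)>0}(Y-q)^+.$$
Suppose that $q=q_1$; the other case is the same. By independence,
$$\E(q-Y)^+=\int_{-\infty}^q\Prob(Y_1\leq r)\Prob(Y_2\leq r)\,dr\leq\sqrt\eta\,\E(q-Y_2)^+\leq3\sqrt\eta\,G_v.$$
For the second term, we use $(Y-q)^+\leq|Y_1|+|Y_2|+q^-$. The event $T_v(u)>0$ has probability at most $\eta$ conditionally on $Y_1$, and also conditionally on $Y_2$. So this term has expectation at most $\eta G_v+\sqrt\eta\,G_v$. To finish, note that
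\[\sum_vG_v=2\E h(a/b)+2\E h(c)\leq6h_0.\qedhere\]
\end{proof}

\subsection{Choosing $\eta$ and the set $S$}
Put $\theta=\eta^{1/4}h_0$. Call $(a,b,c)\in B^3$ \emph{good} if $w\neq0$ and
\begin{gather*}
\Psi(-u)\geq V+\tfrac{c_3}{36}h_0-\theta,\qquad g(a)\leq V+\theta,\\
\|T(u)\|_1\geq\tau(-u)-\theta,\qquad\|T(u)-\hat T(w)\|_1\leq\theta.
\end{gather*}
The first condition is controlled by \eqref{eq:margin}, \eqref{eq:var} and Chebyshev's inequality. The other three are controlled by Lemma \ref{lem:reg}(i), \eqref{eq:tauT}, Lemma \ref{lem:decode} and Markov's inequality. So the proportion of triples which are not good is $O(\eta^{1/4})$. We fix $\eta$ so small that this proportion is at most $1/12$ and $16\theta\leq c_3h_0/36$.

Let $S$ be the set of triples all of whose permutations are good. It is symmetric, and $|S|\geq|B|^3/2\gg N^3$. The vectors $T(u)$ of two adjacent triples of $S$ differ by at most $2\theta$ in norm.

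Suppose that $(a_1,b,c),\dots,(a_k,b,c)$ are distinct triples of $S$ within distance $3$ of $X_0$, and put $u_i=a_i/(bc)$. Then $\|T(u_i)-T(u_j)\|_1\leq12\theta$. For $i\neq j$, \eqref{eq:Psi} and \eqref{eq:overlap} give
\begin{align*}
\Psi(a_i/a_j)=L+\tau(u_i/u_j)&\geq L+\|T(u_i)\|_1-12\theta\\
&\geq\Psi(-u_i)-13\theta\geq V+2\theta.
\end{align*}
Lemma \ref{lem:reg}(ii) now yields
$$\left(1-\frac1k\right)(V+2\theta)\leq V_\Psi(\{a_1,\dots,a_k\})\leq V+\theta.$$
Hence $k\leq2+V/\theta$. Since $V\ll_\eta h_0$ and $\eta$ is an absolute constant, $k\ll1$. This proves Proposition \ref{prop:key}. \qed

\end{document}
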